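# Deciding Confusability under Bounded Tandem Duplications

Claude

*Autonomous unpublished manuscript*

**Abstract.** A tandem duplication replaces a factor $u$ of a word by $uu$. Such errors affect data stored in the DNA of living organisms. Two words are confusable if duplications of length at most $k$ can turn them into the same word. Chee, Chrisnata, Kiah and Nguyen decided confusability for $k\le 3$ and conjectured that it is undecidable for $k\ge 4$. In this paper, we refute this conjecture. We first show that confusability is decidable whenever the monoid defined by the relations $uu=u$, for $|u|\le k$, is residually finite. Then, we study this monoid through a family of 2-complexes. We obtain decidability for every $k$ over the DNA alphabet. Over an arbitrary alphabet, we obtain it for $k\le 9$ and for all sufficiently large $k$.

## 1 Introduction

**Context.** Fix a finite alphabet $\Sigma$ and an integer $k\ge1$. A *duplication* is a step $\alpha u\beta\to\alpha uu\beta$ with $1\le|u|\le k$. The words reachable from $x$ are its *descendants*, and two words are *confusable* if they have a common descendant. Jain, Farnoud, Schwartz and Bruck [6] introduced codes that correct any number of duplications. These codes are the sets of pairwise non-confusable words, so checking a code amounts to deciding confusability.

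For $k\le 2$, it suffices to undo duplications in both words for as long as possible and compare the results [6]. This test fails for $k=3$, where Chee, Chrisnata, Kiah and Nguyen found a linear-time algorithm [1]. From $k=4$ on, the result of undoing duplications is no longer unique [6], and the descendants of a word need not form a regular language [9]. It was conjectured in [1] that confusability is undecidable for $k\ge4$.

**Contributions: decidability beyond length three.** We show that the conjecture is false.

**Theorem 1.** *Confusability is decidable in each of the following cases:*

1. *$|\Sigma|\le 4$, for every $k$;*
2. *$k\le 9$, for every $\Sigma$;*
3. *$k\ge k_0$, where $k_0$ depends only on $|\Sigma|$.*

One algorithm covers all three cases. Its termination depends on the monoid
$$B_k(\Sigma)=\langle\,\Sigma\mid uu=u\text{ for }1\le |u|\le k\,\rangle ,$$
which we describe by one 2-complex $X_S$ for each subalphabet $S$. The proof follows the chain
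$$\text{all }\pi_1(X_S)\text{ residually finite}\ \overset{\text{Prop. 13}}{\Longrightarrow}\ B_k(\Sigma)\text{ residually finite}\ \overset{\text{Thm. 19}}{\Longrightarrow}\ \text{decidability.}$$

**Relationship with free bands.** Imposing $uu=u$ for all words gives the free band, which Green and Rees proved to be finite [3]. Bounding $|u|$ causes two difficulties.

(i) Confusability is stronger than equality in the monoid. A duplication inside a factor can make that factor too long to be duplicated later.

(ii) The monoid can be infinite. Already for three letters and $k=4$, a free group of rank two appears (Example 11).

Our complexes adapt the decomposition of words in [3], and the graphs used for free Burnside semigroups by Kaďourek and Polák [7] and by do Lago [2].

**Other related work.** Jain, Farnoud and Bruck [5] studied which words occur as factors of descendants, a question related to our Lemma 7. Kovačević [8] studied the size of the largest codes for $k=3$. Searching in parallel for a derivation and for a finite quotient that excludes one is an idea of McKinsey [10].

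**Plan of the paper.** Section 2 gives the definitions. In Section 3, we show that difficulty (i) disappears inside factors created by duplications. Section 4 introduces the complexes, and Section 5 gives the algorithm. In Section 6, we study the fundamental groups and prove Theorem 1.

## 2 Preliminaries

In this section, we fix notation and record what a duplication preserves. A factor of a word always means an occurrence at a given position.

### 2.1 Equivalence, marks and blocks

The *content* of a word is its set of letters, and its *rank* is the size of that set. A word $u$ is *short* if $1\le|u|\le k$. In a step $\alpha u\beta\to\alpha uu\beta$, we call $u$ the *window*.

Let $\equiv_j$ be the congruence generated by $u=uu$ for short $u$ of rank at most $j$. Thus $\equiv_0$ is equality. We write $\equiv$ for $\equiv_k$, so that $B_k(\Sigma)=\Sigma^*/{\equiv}$. Equivalent words have the same content, and $\equiv$ agrees with $\equiv_j$ on words of rank at most $j$.

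A *finite quotient* is a morphism $\mu$ from $\Sigma^*$ to a finite monoid that is constant on $\equiv$-classes. The monoid $B_k(\Sigma)$ is *residually finite* if any two classes are separated by a finite quotient. By taking products, one finite quotient then separates any given finite set of classes.

**Example 2** (from [1]). Let $k=4$. The words $012$ and $0121012$ have the common descendant $012101212$. The words $012012$ and $011112$ are equivalent but not confusable, since no descendant of the second has a $2$ before a $0$.

A *marked descendant* of $x$ is obtained by marking every letter of $x$ and then applying duplications. In each step, the second copy of the window is unmarked and all other letters keep their status. A factor is *unmarked* if all its letters are. For $S\subseteq\Sigma$, an *$S$-block* is a maximal nonempty factor whose letters all lie in $S$.

**Lemma 3.** *Let $z$ be a marked descendant of $x$.*

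1. *Every $S$-block of $z$ is a descendant of a factor of $x$ or of a short word.*
2. *Every prefix of an $S$-block that ends at a marked letter is a descendant of a factor of $x$.*
3. *Every nonempty unmarked factor $F$ of $z$ is a factor of a descendant of a short word with the same content as $F$.*

*Proof.* We prove (1) and (2) by induction on the derivation, with last step $\alpha u\beta\to\alpha uu\beta$. If $u\in S^*$, the step takes place inside one block. A prefix of a block that ends at a marked letter is then unchanged or undergoes the same duplication. If $u\notin S^*$, every block after the step is short or equals, as a word, a block before the step. The prefix of a block that ends at a given marked letter is then unchanged.

For (3), replay the derivation on the word $1\,2\cdots n$, where $n=|x|$. The marked letters are now the first occurrences. Let $j$ be the last marked letter before $F$. No letter greater than $j$ occurs in $F$.

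Let $i\le j-k$. Initially, every $i$ precedes every $j$, with at least $k-1$ letters in between. No window can contain both letters, so this remains true at every step. Hence $i$ does not occur in $F$.

Thus $F$ lies in a block over at most $k$ letters. By (1), this block descends from a short word. Restore the original letters and apply (1) again, to that short word and the content of $F$. ∎

### 2.2 Links

**Definition 4 (Link).** A *link* is a nonempty word whose first letter and last letter each occur exactly once in it.

Every nonempty word contains a link with the same content, namely a shortest factor with that content. Two links of equal rank in a word are never properly nested, so they are ordered from left to right.

A *$j$-segment* is a factor that contains a link of rank $j$, starts where the word or such a link starts, and ends where the word or such a link ends.

**Lemma 5.** *Let $w\to w'$ have a window of rank less than $j$. There is an order-preserving bijection between the links of rank $j$ in $w$ and in $w'$. Under it, each $j$-segment is unchanged or undergoes the duplication. In the second case, if the segment runs from a link to a link, the window avoids its first and last letters.*

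*Proof.* Let $v$ be the window. A link of rank $j$ fits in neither $v$ nor $vv$. If the first letter of such a link lies in $v$, send it to the second copy of $v$. If its last letter lies in $v$, send it to the first copy. All other endpoints stay in place. This sends links to links and gives the claims about segments.

Conversely, a link of rank $j$ in $w'$ cannot begin in the first copy, since it would have to end before its first letter recurs in the second. Symmetrically, it cannot end in the second copy. So it comes from a link of $w$. ∎

## 3 Joining equivalent words

In this section, we show that two equivalent unmarked factors can always be made equal. Write $\alpha u\beta\Rightarrow\alpha uu\beta$ when $u$ is short or is a link of any length.

### 3.1 Duplicating long links

An unmarked link was short when it was created. It could have been duplicated at that time, with the later changes made in both copies.

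**Lemma 6.** *Let $T$ be an unmarked factor of a marked descendant of $x$, and let $T\Rightarrow^*T'$. Replacing $T$ by an unmarked copy of $T'$ gives a marked descendant of $x$.*

*Proof.* It suffices to show that, in a marked descendant $z$, we may duplicate any link $e$ whose last letter is unmarked. We use induction on the derivation. There is nothing to prove for $z=x$, so let $z=\alpha uu\beta$ come from $z'=\alpha u\beta$.

We may assume that $e$ is not short. Then $e$ cannot end in the second copy of $u$, since its last letter would also occur $|u|$ positions earlier. Likewise, it cannot begin in the first copy. There are three cases.

- *The link ends in $\alpha u$.* It occurs in $z'$, where we duplicate it by induction. If it overlaps $u$, the overlap is a prefix of $u$ and a suffix of $e$. So $\beta$ is still preceded by $u$, and we duplicate that occurrence.
- *The link begins in the second copy or in $\beta$.* It ends in $\beta$, and the same link ends at the same letter of $z'$. Duplicate it by induction, then duplicate $u$.
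- *The link is $e_1uue_2$, with $e_1,e_2$ nonempty.* Duplicate the link $e_1ue_2$ of $z'$ by induction, then duplicate $u$ in both copies.

In each case we get the required word with the required marks. ∎

### 3.2 Insertions at links

An *ordering* of $S$ is a word listing each letter of $S$ once. Let $\sigma(w)$ list the letters of $w$ in order of first occurrence. Duplications preserve $\sigma$.

**Lemma 7.**

1. *If $u$ is short, then $\sigma(u)u$ is a prefix of a descendant of $\sigma(u)$.*
2. *For each link $e$ of rank $c$, there is a product $g(e)$ of $2c-1$ words of rank less than $c$ such that $e\Rightarrow^* g(e)\,\sigma(e)\,e$. If $e$ is short, all these steps have short windows. If $e\equiv_{c-1}e'$ are links, then $g(e)\equiv_{c-1}g(e')$.*

*Proof.* Let $a_1\cdots a_c$ be the order of first occurrences in the word considered. Let $q_i$ be its prefix before the first $a_i$.

(1) In $\sigma(u)u$, each letter of $u$ also occurs at most $k$ positions earlier. For the first $a_i$, this holds because the distance is $|q_i|+1+(c-i)\le|u|$. Now suppose that a descendant has a prefix $P$, and that a short suffix of $P$ begins with $a$. Duplicating this suffix gives a descendant with prefix $Pa$. So the letters of $u$ can be appended one at a time.

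(2) Duplicating $e$ gives $q_c\,a_c\,e$. Suppose that the current word ends with $a_i\cdots a_c\,e$, where $i>1$. This suffix begins with the link $a_i\cdots a_c\,q_{i-1}a_{i-1}$, whose length is at most $|e|$. Duplicating that link turns the suffix into $(a_i\cdots a_c\,q_{i-1})\,a_{i-1}a_i\cdots a_c\,e$. Hence we can take
$$g(e)=q_c\,(a_c\,q_{c-1})\,(a_{c-1}a_c\,q_{c-2})\cdots(a_2\cdots a_c\,q_1).$$
A duplication in a word either leaves $q_i$ unchanged or takes place inside it, which gives the last claim. ∎

Fix a rank $j$. An *insertion* is a step
$$\alpha\,e\,\beta\ \rhd\ \alpha\,e\,g(e)\,L\,e\,\beta ,$$
where $e$ is a link of rank $j$ that is $\equiv_{j-1}$-equivalent to a short link, and $L$ is a descendant of $\sigma(e)$. By Lemma 7, $w\rhd w'$ implies both $w\Rightarrow^*w'$ and $w\equiv_j w'$.

**Lemma 8.** *If $w\equiv_j w'$, there are words $w_1\equiv_{j-1}w_1'$ with $w\rhd^*w_1$ and $w'\rhd^*w_1'$. Moreover, if a short word $v$ begins with a link $e$ of the same rank, then $ve\equiv e$.*

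*Proof.* Write $w\sim w'$ when such $w_1,w_1'$ exist. We first show that $\sim$ is a congruence.

Any two insertions in a word can be performed together. Indeed, suppose they replace $e_1$ by $e_1t_1e_1$ and $e_2$ by $e_2t_2e_2$, with $e_1$ not to the right of $e_2$. The first inserts $e_1t_1$ before $e_1$, and the second inserts $t_2e_2$ after $e_2$. Each leaves the other link intact. So $\rhd$ is confluent.

Next, let $\alpha e\beta\equiv_{j-1}w'$. By Lemma 5, $w'=\alpha'e'\beta'$ with $e'$ a link, where $e',\alpha'e',e'\beta'$ are $\equiv_{j-1}$-equivalent to $e,\alpha e,e\beta$ respectively. Insertions at $e$ and at $e'$ with the same $L$ therefore give $\equiv_{j-1}$-equivalent words.

These two facts make $\sim$ transitive. It is symmetric, is compatible with concatenation, and contains $\equiv_{j-1}$.

Let $v$ be short of rank $j$, beginning with a link $e$ of rank $j$, and put $\sigma=\sigma(v)=\sigma(e)$. By Lemma 7, $\sigma$ has a descendant $\sigma v\gamma$, and hence also $\sigma vv\gamma$. Put $\omega=e\,g(e)\,\sigma$. The insertion with $L=\sigma$ gives $e\sim\omega e$, and so $v\sim\omega v$. The other two descendants give
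$$e\sim\omega v\gamma e\sim v\gamma e \qquad\text{and}\qquad e\sim\omega vv\gamma e\sim vv\gamma e .$$
Thus $e\sim ve$. This proves the second claim, as $\sim$ is contained in $\equiv$.

Finally, write a short word of rank $j$ as $u=pes$, with $e$ a link of rank $j$. Taking $v=esp$, we get $u\sim pves=uu$. So $\sim$ contains $\equiv_j$. ∎

**Theorem 9.** *If $w\equiv w'$, there is a word $w''$ with $w\Rightarrow^*w''$ and $w'\Rightarrow^*w''$.*

*Proof.* Apply Lemma 8 for $j=k,k-1,\dots,1$. ∎

## 4 A complex for each subalphabet

In this section, we express equivalence of words as homotopy of paths. Fix $S\subseteq\Sigma$ of size $c\ge2$, and write $\approx$ for $\equiv_{c-1}$. All links in this section have content $S$.

### 4.1 Words as paths

We define a directed graph. Its vertices are the $\approx$-classes of links. For each $a\in S$, it has one edge for each $\equiv$-class of words $m$ with content $S\setminus\{a\}$. We denote this edge by $ama$ and call $m$ its *inner word*. The edge goes from the link that begins $ama$ to the link that ends it. This is well defined by Lemma 5.

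Let $w$ have content $S$, and let $e_0,\dots,e_r$ be its links. The link $e_i$ ends at the next occurrence of the first letter of $e_{i-1}$. So the factor from the start of $e_{i-1}$ to the end of $e_i$ has the form $ama$. These edges form the *path* of $w$. The *head* of $w$ is the $\approx$-class of its prefix ending with $e_0$. Its *tail* is the $\approx$-class of its suffix beginning with $e_r$.

**Definition 10 (The complex $X_S$).** For a short word $u$ with content $S$, let $C(u)$ be the closed path read along one period of $\cdots uuu\cdots$. Equivalently, it is the path of $ve$, where $v$ is a rotation of $u$ that begins with a link $e$. The complex $X_S$ is the above graph with one 2-cell for each closed path $C(u)$. An edge is *short* if it lies on a cell. We write $h(w)$ for the homotopy class, with fixed endpoints, of the path of $w$.

**Example 11.** For $S=\{1,2,3\}$ there are six vertices and twelve edges. Up to renaming, the edges are $1231$ and $12321$. For $k=4$, the cells are two triangles and three digons, and $\pi_1(X_S)$ is free of rank two.

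**Proposition 12.** *Two words with content $S$ are equivalent if and only if they have the same head, the same tail and the same value of $h$.*

*Proof.* A duplication of rank less than $c$ preserves head, tail and path, by Lemma 5. A duplication of rank $c$ has a window $u=pes$, with $e$ a link. It replaces $e$ by $(esp)e$, so it inserts $C(u)$ into the path and preserves head and tail. This proves one direction.

For the converse, fix a word $ama$ for each edge $\varepsilon$ and write it as $e\,d_\varepsilon$, with $e$ its first link. For a path $P=\varepsilon_1\cdots\varepsilon_r$, put $d_P=d_{\varepsilon_1}\cdots d_{\varepsilon_r}$. If $e'$ is any link in the source of $\varepsilon$, then $e'd_\varepsilon\approx ama$. Induction on $r$ gives two facts.

(a) Suppose that $U\in S^*$ ends with a link in the initial vertex of $P$. Then $Ud_P$ is $\approx$-equivalent to a word ending with a link, and its path is that of $U$ followed by $P$.

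(b) Suppose that $w$ has path $P$, and let $H$ be its prefix ending with its first link. Then its prefix ending with its last link is $\approx$-equivalent to $Hd_P$.

By (b) and Lemma 8, $e\,d_{C(u)}\approx ve\equiv e$, for $v,e$ as in Definition 10. By (a), inserting the boundary of a cell anywhere in $P$ therefore preserves the $\equiv$-class of $Hd_P$.

It remains to see that homotopic directed paths differ by insertions and deletions of cell boundaries. Modulo these operations, every short edge has a two-sided inverse, namely the rest of a cell containing it. So directed paths of short edges, modulo these operations, form the fundamental groupoid of the subcomplex of short edges.

The other edges lie on no cell. By the normal form theorem for free products, homotopic directed paths use the same sequence of these edges, and their intermediate parts are homotopic in that subcomplex. This proves the claim.

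Hence the head and $h(w)$ determine the class of the prefix of $w$ ending with its last link. Together with the tail, they determine the class of $w$. ∎

The path of a short word $u$ is part of $C(u)$, and duplications only insert short edges. By Lemma 3, *the path of an unmarked factor therefore consists of short edges.*

### 4.2 Finite quotients

**Proposition 13.** *Suppose that, for every $S\subseteq\Sigma$ with $|S|\ge2$, every component of $X_S$ has a residually finite fundamental group. Then $B_k(\Sigma)$ is residually finite.*

*Proof.* Let $w\not\equiv w'$. It suffices to separate them by a regular language that is a union of $\equiv$-classes, since its syntactic morphism is a finite quotient. We may assume that both words have the same content $S$, and then $c=|S|\ge2$. By induction on $c$, finite quotients separate inequivalent words of rank less than $c$.

The head of a word is determined by the class of its longest prefix of rank less than $c$, and duplications preserve this class. If the heads differ, a finite quotient separates these two prefixes, and we obtain the required language. Tails are symmetric.

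Otherwise, the two paths have the same endpoints and are not homotopic. By hypothesis, we can label the edges by elements of a finite group so that each cell has product $1$ and the two paths have different products.

Let $E$ be the finite set consisting of the short edges and the edges of these two paths. Choose a finite quotient $\mu$ separating the inner words of distinct edges of $E$. We now relabel every edge. If its inner word has the same $\mu$-image as that of an edge of $E$, it gets the label of that edge. Otherwise it gets $1$.

Labels on $E$ are unchanged. So the product along the path of a word is invariant under $\equiv$ and separates $w$ from $w'$. A finite automaton computes this product by storing, for each letter $a$, the content and the $\mu$-image of the suffix after the last $a$. ∎

## 5 The decision procedure

In this section, we fix two words $x,y$ and describe their common descendants by finitely many patterns.

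### 5.1 Patterns

**Definition 14 (Pattern).** A *slot* is a pair $(\pi,\pi')$ of orderings of the same nonempty set, called its content. A *filling* of the slot is a word with that content which begins with $\pi$ and ends with $\pi'$. A *pattern* is a finite sequence of letters and slots. A *realization* of a pattern from $x$ is a marked descendant of $x$ obtained by replacing each slot with an unmarked filling.

**Lemma 15.** *One can compute an integer $N$ with the following property. If $x$ and $y$ are confusable, then some pattern of length at most $N$ has realizations from $x$ and from $y$ with the same fillings.*

*Proof.* Let $f(0)=0$ and $f(c)=1+4c\,f(c-1)$. We claim that every word $T$ of rank $c$ satisfies $T\Rightarrow^*T'$ for some product $T'$ of at most $f(c)$ fillings.

For $c\ge1$, write $T=pMs$, where $M$ runs from the first to the last link of rank $c$. Lemma 7 and its mirror image give $T\Rightarrow^*p\,g\,(\sigma M\tau)\,g's$, with $\sigma,\tau$ orderings of the content of $T$. The word $\sigma M\tau$ is a filling. Each of $pg$ and $g's$ is a product of $2c$ words of smaller rank, so the claim follows by induction.

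In a common descendant, at most $|x|+|y|$ letters are marked in one of the two derivations. Apply the claim to each maximal factor without such letters, and use Lemma 6 on both sides. We can take $N=|x|+|y|+(|x|+|y|+1)f(|\Sigma|)$. ∎

For a finite quotient $\mu$, a *$\mu$-match* is a pattern of length at most $N$, with realizations from $x$ and from $y$ whose corresponding fillings have equal $\mu$-images.

**Lemma 16.** *Given $\mu$, it is decidable whether a $\mu$-match exists.*

The idea is that duplications deep inside a filling do not change its $\mu$-image. Only boundedly many letters near the ends of the fillings need to be tracked. The proof is in Appendix A.1.

### 5.2 From a match to a common descendant

Corresponding fillings in a match need not be equivalent. The next lemma corrects one filling at the expense of the next, without changing the word between them.

**Lemma 17.** *Let $F=T_1WT_2$ be an unmarked factor of a marked descendant, with content $S$ of size at least two. Suppose that $T_1,T_2$ are fillings of slots with content $S$. Let $T$ be a filling of the first slot whose path consists of short edges. Then there are fillings $T_1',T_2'$ of the same two slots such that*
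$$F\Rightarrow^*T_1'WT_2',\qquad T_1'\equiv T,\qquad T_1'WT_2'\equiv F .$$

*Proof.* Let $(\pi,\pi')$ be the first slot, and write $F=\pi F_0$. By Lemmas 3 and 7, some ordering $\sigma$ of $S$ has a descendant $L=\alpha F\beta$. Put $U=\sigma\,g(\sigma)\,\alpha T_1$. This is a prefix of a descendant of $\sigma$, so its path consists of short edges.

Hence $\eta=h(T)h(U)^{-1}$, which goes from $\pi$ to $\sigma$, is represented by a directed path $P$. Likewise, $\eta^{-1}$ is represented by a directed path $\bar P$. By Proposition 12 and fact (a) in its proof, the word $F'=\pi\,d_{P\bar P}\,F_0$ is equivalent to $F$, and its path begins with $P$.

Say that a word *visits* $\eta$ if an initial part of its path has class $\eta$. This property is preserved by $\approx$. It is also preserved by insertions of rank $|S|$, which add null-homotopic closed paths. Since $F'$ visits $\eta$, Lemma 8 gives $F\rhd^*ReR'$, where $e\approx\sigma$ is a link and $h(Re)=\eta$. As $\sigma(e)=\sigma$, one more insertion gives
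$$\underbrace{R\,e\,g(e)\,\alpha\,T_1}_{T_1'}\ W\ \underbrace{T_2\,\beta\,e\,R'}_{T_2'} .$$
Insertions preserve the ordering at each end of $F$, so $T_1',T_2'$ are fillings of the right slots. We have $h(T_1')=\eta\,h(U)=h(T)$, and so $T_1'\equiv T$ by Proposition 12. The other two claims hold for any sequence of insertions. ∎

**Proposition 18.** *If $B_k(\Sigma)$ is residually finite, there is a finite quotient $\mu$ such that the existence of a $\mu$-match implies that $x$ and $y$ are confusable.*

*Proof.* Let $\mathcal K$ be the finite set of classes of short words and of factors of $x$ or $y$.

*Choosing $\mu$.* Consider a realization, from $x$ or from $y$, of a pattern of length at most $N$. Take a slot whose content $S$ has size at least two, and let $B$ be the $S$-block containing its filling. Write
$$B=W_0T_1W_1\cdots T_rW_r ,$$
where the $T_j$ are the fillings with content exactly $S$, and $T_j$ fills $(\pi_j,\pi_j')$. Put $P_j=W_0T_1\cdots W_{j-1}T_j$. Let $Q_j$ be the path of $\pi_j'W_j\pi_{j+1}$, with $\pi_0'$ and $\pi_{r+1}$ empty. Then
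$$h(B)=Q_0\,h(T_1)\,Q_1\cdots h(T_r)\,Q_r. \tag{1}$$

The pattern determines where $B$ starts and ends. Indeed, $B$ contains every filling over $S$ that it meets. It meets any other filling only within one of the two orderings at its ends.

In the same way, the pattern determines where each edge $ama$ of $Q_j$ starts and ends. Here we use that $m$ has rank $|S|-1$, so $ama$ cannot lie inside a filling of smaller content. In particular, the length of $Q_j$ is bounded in terms of $N$ and $|\Sigma|$. By Lemma 3, the classes of $B$ and of all these inner words belong to $\mathcal K$.

Suppose that $j\ge1$ and $W_j$ contains a marked letter. The prefix $P$ of $B$ ending at that letter has its class in $\mathcal K$, by Lemma 3. Also, $h(P)$ is $h(P_j)$ followed by an initial part of $Q_j$. So there are finitely many possibilities for $h(P_j)$, over all the realizations considered. The head of $P_j$ is that of $B$, and its tail is the class of $\pi_j'$. By Proposition 12, the classes of these prefixes $P_j$ form a finite set $\mathcal K'$.

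Choose $\mu$ injective on $\mathcal K\cup\mathcal K'$.

*Using a match.* Take a $\mu$-match and a pair of corresponding blocks $B^x,B^y$. Factors delimited in the same way by the pattern have equal $\mu$-images. The choice of $\mu$ therefore gives three facts.

(A) Each path $Q_j$ is the same on both sides.

(B) $B^x\equiv B^y$.

(C) If $j\ge1$ and $W_j$ contains a marked letter on each side, then $P_j^x\equiv P_j^y$.

We make $T_j^x$ and $T_j^y$ equivalent for $j=1,\dots,r-1$ in turn. If $W_j$ contains a marked letter on each side, then (A), (C) and the previous steps give $h(T_j^x)=h(T_j^y)$. So the two fillings are already equivalent.

Otherwise, say $W_j^x$ is unmarked. Apply Lemma 17 to $T_j^xW_j^xT_{j+1}^x$ with $T=T_j^y$, and then Lemma 6. This changes only $T_j^x$ and $T_{j+1}^x$. It preserves the classes of $B^x$ and of each $P_i^x$ with $i>j$, so the facts needed later still hold.

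At the end, (1) and (B) give $h(T_r^x)=h(T_r^y)$, and so $T_r^x\equiv T_r^y$.

Treat all such blocks in order of decreasing $|S|$. A block treated later contains none of the fillings changed earlier, and the orderings at their ends are unchanged. So (A)–(C) still hold for it.

Fillings of a one-letter slot are always equivalent. We thus obtain two realizations in which all corresponding fillings are equivalent. Theorem 9 and Lemma 6 make them equal, which gives a common descendant. ∎

**Theorem 19.** *If $B_k(\Sigma)$ is residually finite, then confusability is decidable.*

*Proof.* Run two searches in parallel. The first looks for a common descendant and answers yes if it finds one. The second enumerates the finite quotients $\mu$, which is possible because $B_k(\Sigma)$ is finitely presented. It applies Lemma 16 and answers no if some $\mu$ has no match.

The answer no is correct by Lemma 15. If $x$ and $y$ are not confusable, the second search stops by Proposition 18. ∎

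## 6 Residual finiteness

In this section, we verify the hypothesis of Proposition 13 when $|\Sigma|\le4$ or $k\le9$. Fix $S$ of size $c\ge2$.

The *length* $|\varepsilon|$ of an edge is the least value of $|am|$ over its representatives $ama$. If $|\varepsilon|\le k$, put $C_\varepsilon=C(am)$ for any representative with $am$ short. By Lemma 5, this does not depend on the choice. If some letter occurs exactly once in a short word $u$ with content $S$, then $C(u)$ is one of the cells $C_\varepsilon$.

Let $Y_n$ be the subcomplex formed by the edges of length at most $n$ and the cells that use only those edges.

**Lemma 20.** *The fundamental group of each component of $X_S$ is a free product of a free group and of fundamental groups of components of $Y_{k-2}$. If $k<2c$, it is free.*

*Proof.* Consider a cell $C(u)$. Replacing a cyclic factor $aa$ of $u$ by $a$ does not change it, so we may assume that there is no such factor. If every letter still occurs at least twice, each edge of the cell has length at most $|u|-2$. So every cell outside $Y_{k-2}$ has the form $C_\varepsilon$. If $k<2c$, every cell has this form. Put $n=0$ in that case, and $n=k-2$ otherwise.

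Let $ama$ be a shortest representative of $\varepsilon$. The edge $\varepsilon$ occurs exactly once on $C_\varepsilon$. Let $\varepsilon'=bm'b$ be another edge of $C_\varepsilon$. If $b$ occurs once in $am$, then $C_{\varepsilon'}=C_\varepsilon$ and $|\varepsilon'|\le|\varepsilon|$. Otherwise, $|\varepsilon'|<|\varepsilon|$.

Among the cells outside $Y_n$, take $C_\varepsilon$ with $|\varepsilon|$ maximal. Then $|\varepsilon|>n$, and $\varepsilon$ lies on no other cell. Removing this edge and this cell preserves the homotopy type. After repeating this finitely many times, only $Y_n$ and a graph attached to it remain. ∎

**Lemma 21.** *If $c\le4$ and $k\ge2c$, every component of $Y_{k-2}$ has a residually finite fundamental group.*

Up to renaming of letters, the proof is a computation with at most nine edges. It is given in Appendix A.2.

*Proof of Theorem 1.* Free groups are residually finite, and so are free products of residually finite groups [4]. By Lemmas 20 and 21, the fundamental groups of $X_S$ are therefore residually finite whenever $|S|\le4$ or $k<2|S|$. This covers every $S$ when $|\Sigma|\le4$ or $k\le9$. Cases 1 and 2 follow from Proposition 13 and Theorem 19.

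For case 3, the congruence generated by all relations $uu=u$ has finite index in $\Sigma^*$ [3]. It is therefore finitely generated, so finitely many of these relations generate it. Hence $B_k(\Sigma)$ is finite for all sufficiently large $k$, and Theorem 19 applies. ∎

## 7 Conclusion and future work

We have shown that confusability is decidable whenever $B_k(\Sigma)$ is residually finite. This refutes the conjecture of [1] for every $k\ge4$ over the DNA alphabet, and for $4\le k\le9$ over every alphabet.

For each alphabet with at least five letters, our proof leaves open at most finitely many values of $k$, namely those with $10\le k<k_0$. It would suffice to show that all the groups $\pi_1(X_S)$ are residually finite. We also give no bound on the running time, so the existence of an efficient algorithm remains open.

## A Omitted proofs

### A.1 Proof of Lemma 16

**Lemma 16.** *Given $\mu$, it is decidable whether a $\mu$-match exists.*

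*Proof.* A *cut word* is a marked word with a factorization $v_0T_1v_1\cdots T_nv_n$ in which every $T_i$ is unmarked. We call the $T_i$ *items* and the $v_i$ *gaps*. Both may be empty. The *weight* of the cut word is $kn+\sum_i\max(|v_i|,k)$.

Put $\ell=k+|\Sigma|$. The *profile* of a cut word records, in order:

- each gap, with its marks;
- each item of length less than $2\ell$;
- for each longer item, its first $\ell$ letters, its last $\ell$ letters, its content and its $\mu$-image.

A realization of a pattern of length at most $N$, with its fillings as items, has weight at most $M=N+(2N+1)k$. Its profile determines the pattern and the $\mu$-images of the fillings. There are finitely many profiles of weight at most $M$, and we can compute an upper bound $K$ on their number.

We show that each of these profiles, if attained by a marked descendant of $x$, is attained within $K$ duplications. The same holds for $y$, so a finite search decides the question.

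*Going backwards.* Let $z'=\alpha u\beta\to z=\alpha uu\beta$. From a cut of $z$, we define a cut of $z'$.

(a) If $uu$ lies inside an item, delete one copy from that item.

(b) Otherwise, if one copy lies inside an item, delete that copy from the item. If it is the first copy, then both copies are unmarked, so the result is still $z'$ as a marked word.

(c) Otherwise, move all letters of $uu$ into a single gap, discarding the items that lie inside $uu$. Then delete the second copy.

The weight does not increase. This is clear in (a) and (b). In (c), the total length of the gaps grows by at most $k$, and any discarded item pays for this. Suppose that no item is discarded. If $uu$ meets at most one item, fewer than $|u|$ letters enter the gap and $|u|$ are deleted. If it meets two items, the gap between them becomes $u$, which has length at most $k$.

*Going forwards.* Let $\tilde z'$ be a cut word with the same profile as $z'$. We claim that at most one duplication turns it into a word that has a cut with the same profile as $z$.

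In case (a), make the same duplication if the item of $z'$ has length less than $2\ell$, or if the window lies within its first or last $\ell$ letters. In all other situations, $z$ and $z'$ have the same profile.

In case (b), the window touches or crosses an end of the item, so the profile of $z'$ shows all its letters. The step multiplies that item on one side by a rotation of $u$. In case (c), the window lies in a gap of $z'$. The step duplicates it and transfers known letters to adjacent or new items.

In these last two cases, the same step applies to $\tilde z'$. The record of an item determines the record of its product with a known word. This proves the claim.

Now take a derivation from $x$ and a cut of its last word of weight at most $M$. Going backwards gives a sequence of profiles of weight at most $M$. Remove portions between equal profiles until none repeats, and replay the remaining steps from $x$ using the claim. This attains the last profile within $K$ duplications. ∎

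### A.2 Proof of Lemma 21

**Lemma 21.** *If $c\le4$ and $k\ge2c$, every component of $Y_{k-2}$ has a residually finite fundamental group.*

*Proof.* The permutations of $S$ act on $Y=Y_{k-2}$. The action on vertices is free, because $\sigma(e)$ depends only on the class of $e$. So the graph of $Y$ covers its quotient graph.

Let $\Pi$ be the fundamental group of the quotient graph modulo the images of the cell boundaries. Every lift of such an image is again a cell boundary. Hence the fundamental group of each component of $Y$ embeds in $\Pi$, and it suffices to show that $\Pi$ is residually finite. From now on, we work up to renaming of letters.

**Two or three letters.** For $c=2$, the quotient has one vertex and one edge $t=121$. The cell $C(12)$ gives $t^2=1$, so $\Pi$ is finite.

For $c=3$, it has one vertex and the edges $t=1231$ and $s=12321$. The cells $C(123)$, $C(1232)$ and $C(123132)$ give $t^3=s^2=(ts)^2=1$. So $\Pi$ is finite.

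**Four letters, $k=8$.** The quotient has two vertices, $1234$ and $12324$. An edge of length at most $6$ has a square-free inner word of length at most $5$. There are nine such edges. They are distinct, as their first and last links show.

| Name | Edge | Name | Edge | Name | Edge |
|---|---|---|---|---|---|
| $r$ | 12341 | $i$ | 123431 | $v$ | 1234231 |
| $o$ | 123241 | $w$ | 1232421 | $b$ | 1234241 |
| $d$ | 123421 | $a$ | 1232431 | $y$ | 1234321 |

To compute $C(u)$, go once around the cyclic word $u$. At each position, take the factor up to the next occurrence of the same letter, and keep it if it contains all four letters. This gives the following boundaries.

| $u$ | $C(u)$ | $u$ | $C(u)$ |
|---|---|---|---|
| 1234 | $r^4$ | 12342314 | $vrior$ |
| 12324 | $odi$ | 12343214 | $(yr)^2$ |
| 123242 | $w^3$ | 12324314 | $aboi$ |
| 123243 | $arb$ | 12341234 | $r^8$ |
| 123423 | $v^2$ | 12341243 | $(r^2d)^2$ |
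| 123432 | $y^2$ | 12342143 | $d^4$ |

We check that this list is complete. The left half gives $C_\varepsilon$ for all nine edges. Any other cell comes from a cyclic word in which each letter occurs exactly twice. That word contains no square of rank less than four, since shortening the square would show that the cell is some $C_\varepsilon$. There are two cases.

- *Two equal letters are at distance two.* The word is $1m1z$, where $z$ is the letter occurring once in $m$ and $1m1$ is one of $v,y,a,b$. The edges $a$ and $b$ give the same cyclic word. These are the first three entries on the right.
- *All equal letters are at cyclic distance three or four.* The number of pairs at distance three is $0$, $2$ or $4$. Each value determines the word up to rotation. These are the last three entries.

Contract the edge $o$, which joins the two vertices. Eliminate $i=d^{-1}$, $b=r^{-1}a^{-1}$ and $v=r^{-1}dr^{-1}$. The relation $v^2=1$ then follows from $r^4=(r^2d)^2=1$, and we get
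$$\Pi=\langle\, r,d,y,w,a\mid r^4,\ y^2,\ (yr)^2,\ d^4,\ (r^2d)^2,\ w^3,\ ar^{-1}a^{-1}=d\,\rangle .$$

Start with the dihedral groups $\langle r,y\mid r^4,y^2,(yr)^2\rangle$ and $\langle \rho,d\mid\rho^2,d^4,(\rho d)^2\rangle$, and amalgamate them along $r^2=\rho$. Take the HNN extension identifying $r^{-1}$ with $d$, and then the free product with $\langle w\mid w^3\rangle$. The result is $\Pi$.

The fundamental group of a finite graph of finite groups has a free subgroup of finite index [11, II.2.6]. So $\Pi$ is residually finite.

**Four letters, $k\ge9$.** We first show that the same nine edges generate $\Pi$. Let $\varepsilon$ satisfy $7\le|\varepsilon|\le k-2$, and let $1m1$ be a shortest representative.

If no letter occurs exactly once in $m$, then $C_\varepsilon$ expresses $\varepsilon$ through shorter edges. Otherwise, after renaming, $m=m_1\,4\,m_2$, where $m_1,m_2$ are square-free words over $\{2,3\}$. Each has length at most three and their lengths sum to at least five, so each contains both letters.

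The word $1m14$ is short, and its cell contains $\varepsilon$ once. The other edges of this cell are $4m_214$, $41m_14$, and edges whose inner word is $141$ extended by at most one letter on each side. All of these have length at most $6$.

By induction on length, the nine edges generate $\Pi$. They satisfy the relations above, and three more:

| $u$ | $C(u)$ |
|---|---|
| 123242143 | $wadb$ |
| 123243124 | $ar^2vi$ |
| 123432134 | $yd^2r^2$ |

These express $a$, $y$ and $w$ through $r$ and $d$. The first also gives $w^{-1}=a\,(dr^{-1})\,a^{-1}$, and so $(dr^{-1})^3=1$.

Put $s=r^2d$. Then $dr^{-1}$ is conjugate to $rs$. Thus $\Pi$ is a quotient of $\langle r,s\mid r^4,s^2,(rs)^3\rangle$, which is the symmetric group on four points. Hence $\Pi$ is finite. ∎
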